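\documentclass[11pt, a4paper]{amsart}

\newcommand{\inv}{^{-1}}
\newcommand{\abs}[1]{\vert #1\vert}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\set}[1]{\{ #1 \}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\title{Groups with Context--Free Quasigeodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Word hyperbolic groups can be recognized from the formal languages
attached to them. They are the groups with a context--free
multiplication table~\cite{Gi}, and also the groups whose languages of
quasigeodesics with rational constants are all regular~\cite{HR, HNS}.
Saranathan conjectured that the second characterization remains true
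with context--free in place of regular~\cite[Conjecture~1.3]{Sa}. The
known cases are proved by pumping a quasigeodesic until it nearly
closes up, but in an arbitrary group there is no reason for a pumped
word to do so. We prove the conjecture for all finitely generated
groups (Theorem~\ref{main} and Corollary~\ref{equivalent}). Instead of
pumping we use the idea by which Duncan and Gilman obtain thin
triangles from a multiplication table~\cite[Theorem~4.1]{DG}: choose an
extremal nonterminal in a derivation, exchange the word it derives for
another, and read the result as an inequality in the Cayley graph.

In the last section we return to regular languages. Hughes, Nairne and
Spriano conjectured that regularity of the $(\lambda,0)$--quasigeodesics
for a single $\lambda>1$ forces hyperbolicity~\cite{HNS}. We prove this
conjecture as well (Theorem~\ref{regular}).

\section{Background}

\subsection{Cayley Graphs}

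Throughout, $G$ is a group with a choice of generators $\Sigma^*\to G$,
where $\Sigma$ is a finite alphabet with formal inverses. The word
metric is $d$. For a word $w$ we write $\abs w$ for its length and
$\norm w$ for the distance from $1$ to the element it represents.

Paths are edge paths in the Cayley graph, indexed by intervals of
integers. The vertices of a path $\gamma$ are written $\gamma_k$, the
edge with index $k$ runs from $\gamma_{k-1}$ to $\gamma_k$, and
$\gamma[x,y]$ is the subpath on the vertices with $x\le k\le y$.
Distances to paths are measured to their vertices. A pair of indices
$k<l$ is \emph{$\kappa$--straight} if
$l-k\le\kappa\, d(\gamma_k,\gamma_l)$, and a path is $\kappa$--straight
if all its pairs are. Geodesics are the $1$--straight paths. The group
$G$ is hyperbolic if, in geodesic triangles with corners in $G$, the
distance from a vertex on one side to the other two sides is uniformly
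bounded.

\subsection{Quasigeodesics}

For real $\lambda\ge 1$ and $\e\ge 0$ the language of
$(\lambda,\e)$--quasigeodesics is
$$
Q(\lambda,\e)=\set{w\in\Sigma^* \mid \abs u\le\lambda\norm u+\e
\text{ for every subword $u$ of $w$}}.
$$
Subwords are always contiguous. Holt and Rees~\cite{HR} showed that if
$G$ is hyperbolic, then $Q(\lambda,\e)$ is regular for every choice of
generators, every rational $\lambda$ and every $\e$. In~\cite{HNS} it
is shown that if $G$ is not hyperbolic and $\lambda>54$, then
$Q(\lambda,0)$ is not regular. In~\cite{Sa} it is shown that
$Q(\lambda,\e)$ is not context--free for large $\lambda$ and $\e$ when
$G$ has an undistorted subgroup which is either a Baumslag--Solitar
group, or nilpotent and not virtually cyclic. Of these results we use
only the first, and only in Corollary~\ref{equivalent}.

\subsection{Grammars}

Apart from the empty word, a context--free language is generated by a
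grammar in Chomsky normal form, whose productions are $X\to YZ$ and
$X\to a$ with $X,Y,Z$ nonterminals and $a\in\Sigma$. Each occurrence of
a nonterminal in a derivation produces a subword of the derived word,
called its yield. Replacing that subword by a yield of the same
nonterminal from another derivation gives a word of the language again.

\section{Definitions and Initial Results}

Fix $\lambda$. We vary a word without changing its route by stepping
back and forth along edges. The quasigeodesic condition then becomes a
system of inequalities in the numbers of extra steps. In this section
we show that a grammar cannot enforce two of these inequalities if
they are both sharp and have a long, freely variable overlap.

\begin{definition}
The \emph{slack} of a pair $k<l$ on a path $\gamma$ is
$$s(k,l)=\lambda\, d(\gamma_k,\gamma_l)-(l-k).$$
A \emph{delay} $\tau$ assigns an even integer $\tau(e)\ge0$ to each
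edge $e$ of $\gamma$. Write $\tau(k,l)=\sum_{k<e\le l}\tau(e)$. The
delay is \emph{admissible} if $\tau(k,l)\le s(k,l)$ for all $k<l$, and
the pair $k<l$ is \emph{tight} if $\tau(k,l)>s(k,l)-2$.
\end{definition}

Let $w_\tau$ be the word obtained from the label of $\gamma$ by
replacing the label $a$ of each edge $e$ with the \emph{block}
$(aa\inv)^{\tau(e)/2}a$.

\begin{lemma}\label{admissible}
If $\tau$ is admissible, then $w_\tau\in Q(\lambda,2\lambda)$.
\end{lemma}

\begin{proof}
Suppose a subword $u$ begins in block $k+1$ and ends in block $l$. It
labels a path from an end of edge $k+1$ to an end of edge $l$. Hence
$\abs u\le l-k+\tau(k,l)\le\lambda\, d(\gamma_k,\gamma_l)\le
\lambda(\norm u+2)$.
\end{proof}

\begin{definition}
A \emph{crossing} is a path $\gamma$ with indices $i<i'<j<j'$ such that
every function from the edges of $\gamma[i',j]$ to $\set{0,2}$ extends
to an admissible delay for which both $(i,j)$ and $(i',j')$ are tight.
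The \emph{width} of the crossing is $j-i'$.
\end{definition}

\begin{theorem}\label{exchange}
If there are crossings of arbitrarily large width, then for no $\e$ is
there a context--free language $L$ with
$Q(\lambda,2\lambda)\subset L\subset Q(\lambda,\e)$.
\end{theorem}

\begin{proof}
Suppose $L$ exists, and take a grammar for it in Chomsky normal form
with $N$ nonterminals. Consider a crossing of width $p\ge2$. For each
function $\eta$ from the edges of $\gamma[i',j]$ to $\set{0,2}$ choose
an extension as in the definition, and call the resulting word $w_\eta$.
By Lemma~\ref{admissible} $w_\eta\in L$. Fix a derivation of it.

Let $z_\eta$ be the subword of $w_\eta$ made of blocks $i'+1,\dots,j$.
Take the lowest nonterminal in the derivation whose yield contains this
occurrence of $z_\eta$, and let $X\to YZ$ be the production applied to
it. Then $z_\eta=z'_\eta z''_\eta$, where $z'_\eta$ is a suffix of the
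yield of $Y$ and $z''_\eta$ is a prefix of the yield of $Z$. Reading
$z'_\eta$ from $\gamma_{i'}$ moves us along $\gamma$ to some index $k$
with $i'\le k\le j$. Call $(k,Y,Z)$ the \emph{type} of $\eta$.

Suppose $\eta$ and $\theta$ have the same type, and let $y$ consist of
blocks $j+1,\dots,j'$ of $w_\eta$. Replace the yield of $Y$ in $w_\eta$
by its yield in $w_\theta$. The new word lies in $L$ and has the
subword $z'_\theta z''_\eta y$. As $z'_\theta$ and $z'_\eta$ represent
the same element, this subword represents $\gamma_{i'}\inv\gamma_{j'}$.
Therefore
$$
\abs{z'_\theta z''_\eta y}\le\lambda\, d(\gamma_{i'},\gamma_{j'})+\e
<\abs{z'_\eta z''_\eta y}+2+\e,
$$
the second inequality by tightness of $(i',j')$. By symmetry
$\abs{z'_\eta}$ and $\abs{z'_\theta}$ differ by less than $\e+2$.
Exchanging the yields of $Z$ and using tightness of $(i,j)$ gives the
same conclusion for $\abs{z''_\eta}$ and $\abs{z''_\theta}$. The blocks
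of $z_\eta$ have length at most $3$, so $\abs{z'_\eta}$ is within $2$
of $k-i'+\eta(i',k)$, and $\abs{z''_\eta}$ is within $2$ of
$j-k+\eta(k,j)$. Thus, as $\eta$ ranges over one type, each of
$\eta(i',k)$ and $\eta(k,j)$ takes at most $E=\e+7$ values.

Now choose $\eta$ at random. Divide $\gamma[i',j]$ into a first half of
$\floor{p/2}$ edges and a second half. For each half independently pick
$x$ uniformly from $[0,1]$, and give each edge of that half the value
$2$ independently with probability $x$. Since
$$\int_0^1\binom qh x^h(1-x)^{q-h}\,dx=\frac1{q+1},$$
the number of $2$'s among $q$ given edges of one half is uniformly
distributed on $\set{0,\dots,q}$.

Consider a type with $q=k-i'\le\floor{p/2}$. The probability that
$\eta(i',k)$ takes one of its permitted values is at most $E/(q+1)$.
Given the values of $\eta$ on the first half, the probability that
$\eta(k,j)$ does so is at most $2E/p$. Hence the type has probability
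at most $2E^2/(p(q+1))$. The same bound holds for the other types with
$q=j-k$. Summing over all types we obtain
$$1\le 4N^2E^2(1+\ln p)/p,$$
which is false for large $p$.
\end{proof}

To produce crossings we set aside two intervals of a path in which to
use up spare slack. Given indices $a<b\le a'<b'$, put
\begin{align*}
s_1&=\min\set{s(k,l)\mid k\le a,\ b\le l\le a'},\\
s_2&=\min\set{s(k,l)\mid b\le k\le a',\ b'\le l}.
\end{align*}

\begin{lemma}\label{criterion}
Let $K\ge1$ and $\lambda\ge 6K$. Suppose that
\begin{enumerate}
\item $\gamma$ is $\lambda/3$--straight;
\item every pair $k<l$ with an index in one of the open intervals
$(a,b)$, $(a',b')$ is $K$--straight, unless $k<b$ and $l\ge b'$;
\item $s_1\le\lambda(b-a)/(2K)$ and $s_2\le\lambda(b'-a')/(2K)$;
\item $s(k,l)\ge s_1+s_2$ whenever $k<b$ and $l\ge b'$.
\end{enumerate}
If $s_1$ is attained at $(i,j)$ and $s_2$ at $(i',j')$ with $i'<j$,
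then these indices make $\gamma$ a crossing.
\end{lemma}

\begin{proof}
Take a function from the edges of $\gamma[i',j]$ to $\set{0,2}$, with
sum $y$. By (1) $s_1\ge2(j-i)\ge y$, and likewise $s_2\ge y$. For
$\nu=1,2$ let $x_\nu$ be the largest even integer not exceeding
$s_\nu-y$. Extend the function to a delay $\tau$ by distributing $x_1$
over the edges of $\gamma[a,b]$ and $x_2$ over those of
$\gamma[a',b']$, in even amounts which are as nearly equal as possible.
The remaining edges receive $0$. Then $(i,j)$ and $(i',j')$ are tight.

It remains to check that $\tau(k,l)\le s(k,l)$. By (3) every edge has
$1+\tau(e)\le\lambda/(2K)+3\le\lambda/K$, so the inequality holds for
$K$--straight pairs. If $k<b$ and $l\ge b'$, it holds by (4), because
$x_1+y+x_2\le s_1+s_2$. By (2) we are left with pairs whose indices lie
in one, or in two consecutive, of the intervals $(-\infty,a]$,
$[b,a']$, $[b',\infty)$. In the first case
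$\tau(k,l)\le2(l-k)\le s(k,l)$ by (1). In the second
$\tau(k,l)\le x_\nu+y\le s_\nu\le s(k,l)$ for the appropriate $\nu$.
\end{proof}

\section{Geometry}

A group which is not hyperbolic has large loops in its Cayley graph.
We need such loops in a particular form, and we need to know how two of
them can meet. Both matters depend on the following notion, a bounded
version of the middle recurrence of Dru\c tu, Mozes and
Sapir~\cite{DMS}.

\begin{definition}
Let $\alpha$ be a geodesic and $r,r_0$ positive integers. A
\emph{detour} of radius $r$ about $\alpha_t$ is a path from $\alpha_k$
to $\alpha_l$, where $k<t<l$, all of whose vertices are at distance at
least $r$ from $\alpha_t$. We call $\alpha$ \emph{$(M,r_0)$--stable} if
every detour of radius $r\ge r_0$ has length greater than $Mr$.
\end{definition}

Subpaths of stable geodesics are stable. The next two lemmas are
variants of well known arguments; see~\cite[III.H.1.7]{BH}
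and~\cite{Bo}.

\begin{lemma}\label{near}
Let $\alpha$ be an $(M,r_0)$--stable geodesic and $\beta$ a path with
the same endpoints. Suppose each subpath of $\beta$ has length at most
$\kappa D+E$, where $D$ is the distance between its endpoints. If
$M>6\kappa+2$, then every vertex of $\alpha$ is within
$\max\set{r_0,E/(M-6\kappa-2)}$ of $\beta$.
\end{lemma}

\begin{proof}
Let $\alpha_t$ be farthest from $\beta$, at distance $r\ge r_0$. From
$\alpha_t$ go a distance $2r$ along $\alpha$ in each direction,
stopping early at an endpoint if necessary. Join the two vertices
reached to $\beta$ by shortest paths. These paths have length at most
$r$, keep distance at least $r$ from $\alpha_t$, and end at most $6r$
apart. Together with part of $\beta$ they form a detour of radius $r$.
Hence $Mr<(6\kappa+2)r+E$.
\end{proof}

Observe that a path of length at most $e$ followed by a geodesic
satisfies the condition on $\beta$ with $\kappa=1$ and $E=2e$.

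\begin{lemma}\label{detours}
If $G$ is not hyperbolic, then there are geodesics with detours of
arbitrarily large radius $r$ and length at most $21r$.
\end{lemma}

\begin{proof}
Otherwise all geodesics are $(21,r_0)$--stable for some $r_0$. Let
$\beta$ be $3$--straight and $\alpha$ a geodesic with the same
endpoints. By Lemma~\ref{near} $\alpha$ lies within $r_0$ of $\beta$. A
vertex $v$ divides $\beta$ into $\beta'$ and $\beta''$. The last vertex
of $\alpha$ within $r_0$ of $\beta'$ is within $r_0+1$ of $\beta''$, so
$v$ is within $3(2r_0+1)+r_0$ of $\alpha$.

Now consider a geodesic triangle with corners $x,y,z$, and let $z'$ be
a vertex of the side $[x,y]$ nearest to $z$. For $u\in[x,y]$ and $v$ on
a geodesic $[z',z]$ we have $d(v,z')\le d(u,v)$ and hence
$d(u,z')\le2d(u,v)$. Thus $[x,z'][z',z]$ and $[y,z'][z',z]$ are
$3$--straight. It follows that $[x,y]$ lies within $7r_0+3$ of the
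other two sides, and $G$ is hyperbolic.
\end{proof}

A detour can be improved so that it leaves the geodesic at a linear
rate.

\begin{lemma}\label{handle}
Suppose the geodesic $\alpha$ has a detour of radius $r$ about
$\alpha_0$ and of length at most $Mr$. Then there is a $9M$--straight
path $\zeta[0,h]$ from $\alpha_{p'}$ to $\alpha_{-p}$, where
$p,p'\ge3r/4$ and $p+p'\le h\le Mr$, such that for all $u$
\begin{align}
u+\abs{t-p'}&\le 9M\,d(\zeta_u,\alpha_t)\quad\text{if }t\ge0,\label{top}\\
h-u+\abs{t+p}&\le 9M\,d(\zeta_u,\alpha_t)\quad\text{if }t\le0.\label{bottom}
\end{align}
\end{lemma}

\begin{proof}
Charge $1$ for traversing an edge of the detour in either direction,
and $4M$ for any other edge. Let $\zeta$ be a cheapest path from
$\set{\alpha_t\mid t\ge r/2}$ to $\set{\alpha_t\mid t\le-r/2}$. Its
cost is at most $Mr$. So $r\le p+p'\le h\le Mr$, and at most $r/4$ of
its edges are off the detour. Consequently $\zeta$ lies within $r/4$ of
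the detour and keeps distance at least $3r/4$ from $\alpha_0$.

Replacing a subpath of $\zeta$ by a geodesic does not lower the cost,
so $\zeta$ is $4M$--straight. For $t\ge r/2$, replacing $\zeta[0,u]$ by
a geodesic from $\alpha_t$ shows that $u\le4M\,d(\zeta_u,\alpha_t)$.
This also holds for $0\le t<r/2$, as then $d(\zeta_u,\alpha_t)\ge r/4$.
Since $\abs{t-p'}\le u+d(\zeta_u,\alpha_t)$, we get~\eqref{top}. The
proof of~\eqref{bottom} is symmetric.
\end{proof}

From now on $C=200$.

\begin{definition}
Let $n$ be a positive even integer. An \emph{$n$--loop} is a periodic
path $c$, indexed by all the integers, whose period $\ell$ satisfies
$2n\le\ell\le Cn$, such that $c[-n,n]$ is geodesic and
\begin{equation}\label{loop}
\min\set{l-k,\ \ell-(l-k)}\le C\,d(c_k,c_l)
\quad\text{whenever }k\le l\le k+\ell.
\end{equation}
\end{definition}

Notice that if $0<x\le\ell-(l-k)$, then the pair $k<l$ is
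$C\ell/x$--straight. Hume and Mackay found long bilipschitz cycles in
every graph which is not hyperbolic~\cite[Proposition~5.1]{HM}. We
require the long geodesic segment in addition.

\begin{lemma}\label{loops}
If $G$ is not hyperbolic, then for arbitrarily large $n$ there is an
$n$--loop $c$ with $c[-2n,2n]$ geodesic.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{handle} to a detour from Lemma~\ref{detours} with
$r\ge50$, and let $c$ run around $\alpha[-p,p']$ and $\zeta$. As
$9\cdot21\le C$, \eqref{loop} holds. With $n=2\floor{r/8}$ we have
$2n\le p,p'$ and $\ell\le42r\le Cn$.
\end{proof}

The remaining two lemmas say that near a stable geodesic the Cayley
graph behaves like a tree. The first is a simple instance of the
local--to--global phenomenon studied in~\cite{RST}.

\begin{lemma}\label{splice}
Let $\alpha$ and $\alpha'$ be $(48,r_0)$--stable geodesics which agree
on $[-p,p]$, where $p\ge40r_0$. Then
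$d(\alpha_{-v},\alpha'_u)\ge u+v-p$ for all $u,v\ge0$ in range.
\end{lemma}

\begin{proof}
Use induction on $u+v$. Let $\sigma$ be a geodesic from $\alpha_{-v}$
to $\alpha'_u$, let $z$ be a vertex of $\sigma$ nearest to
$o=\alpha_0$, and put $D=d(o,z)$. Since
$u+v\le d(\alpha_{-v},\alpha'_u)+2D$, it is enough to show that
$D\le20r_0$.

Suppose not, and let $t=\floor{D/2}$. Then $t<D\le u,v$. Apply
Lemma~\ref{near} to $\alpha'[0,u]$ and the path which follows a
geodesic $[o,z]$ and then $\sigma$. We find that $\alpha'_t$ is within
$D/20$ of this path. It is at least $D/2$ from $\sigma$, so it is
within $D/20$ of $[o,z]$, and hence within $D/10$ of the vertex of
$[o,z]$ at distance $t$ from $o$. The same is true of $\alpha_{-t}$.
Thus $d(\alpha_{-t},\alpha'_t)\le D/5<t$. But this distance is $2t$ if
$t\le p$, and by induction it is at least $2t-p>t$ otherwise.
\end{proof}

\begin{lemma}\label{transverse}
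Let $\alpha$ be an $(M,r_0)$--stable geodesic with $M>8$, and let $c$
be an $m$--loop with $c_0=\alpha_0=o$. Let
$\rho\ge\max\set{r_0,2Cm/(M-8)}$ be an integer. For every vertex $x$ of
$c$ and every $t$ in range,
$$d(x,\alpha_t)\ge d(x,o)+\abs t-10C\rho.$$
\end{lemma}

\begin{proof}
It suffices to show that a geodesic $\sigma$ from $x$ to $\alpha_t$
comes within $5C\rho$ of $o$. We may assume $x\ne o$ and
$t>t_1=(2C+2)\rho$. Apply Lemma~\ref{near} to $\alpha[0,t]$ and each of
the two arcs of $c$ from $o$ to $x$, followed by $\sigma$. If
$\alpha_{t_1}$ is within $\rho$ of $\sigma$, we are done. Otherwise it
is within $\rho$ of a vertex on each arc. By~\eqref{loop} these two
vertices are joined along $c$, through $o$ or through $x$, by a path of
length at most $2C\rho$. Hence $o$ or $x$ is within $(2C+1)\rho$ of
$\alpha_{t_1}$. By the choice of $t_1$ it must be $x$, and so
$d(x,o)\le(4C+3)\rho$.
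\end{proof}

\section{Context--Free Quasigeodesics}

Our crossings go almost all the way around a small loop and then
almost all the way around a much larger one, the two loops having a
segment in common. The spiral used for $\mathbb Z^2$ in~\cite{Sa} has a
similar shape. The first lemma takes care of the large loop.

\begin{lemma}\label{hook}
Let $c$ be an $n$--loop of period $\ell$. Let $K\ge2C^2$, let $g$ be an
integer with $1\le g\le n/(4K)$, put $R=4Cg$, and assume
$\lambda\ge3C^2n/g$. Let $\gamma$ be a path whose first index is at
least $-g/2$, whose last index is $\ell-g$, and which agrees with $c$
on $[-p,\ell-g]$ for some $p\ge1$. Define $s_1$ using indices
$a<b\le-p$, $a'=n/2$ and $b'=n$. Suppose that
\begin{enumerate}
\item[(a)] the part of $\gamma$ with indices at most $R$ is
$\lambda/3$--straight, and its pairs with an index in $(a,b)$ are
$K$--straight;
\item[(b)] $s_1\le\lambda(b-a)/(2K)$, and $s_1$ is attained at a pair
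$(i,j)$ with $j\ge0$;
\item[(c)] $\lambda\bigl(d(\gamma_k,c_{-v})-v+p\bigr)+k\ge s_1$
whenever $k<b$ and $g\le v\le R$.
\end{enumerate}
Then there is a crossing of width at least $p$.
\end{lemma}

\begin{proof}
We verify the conditions of Lemma~\ref{criterion}. Note that
$\lambda\ge6K$, $\lambda g\ge3C\ell$, $p\le g/2$ and $R\le n/2$, and
that $\gamma$ has length less than $\ell$.

Pairs with $k\ge0$ are $C\ell/g$--straight by~\eqref{loop}. If such a
pair has an index in $(n/2,n)$, then $\ell-(l-k)\ge n/2$, so the pair
is $2C^2$--straight. Next let $k<0$. Pairs with $l\le R$ are covered by
(a). If $R<l\le\ell-R$, then $d(c_0,c_l)\ge4g$ and so
$d(\gamma_k,\gamma_l)\ge3g$. If $l>\ell-R$, then
$d(c_0,c_l)=\ell-l\ge g$ and so $d(\gamma_k,\gamma_l)\ge g/2$. Either
way the pair is $2\ell/g$--straight. If $R<l\le n$, then
$d(\gamma_k,\gamma_l)\ge l-g/2$ and the pair is $3$--straight.
Conditions (1) and (2) follow.

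Condition (3) follows from (b) and $s_2\le s(0,\ell-g)\le\lambda g$.
For (4) let $k<b$ and $l\ge n$. If $l\le\ell-R$, then
$s(k,l)\ge3\lambda g-\ell\ge2\lambda g\ge s_1+s_2$. Otherwise
$l=\ell-v$ with $g\le v\le R$, and (c) gives
$$s(k,l)\ge s_1+\lambda(v-p)-l\ge s_1+s(-p,l)\ge s_1+s_2.$$

Finally let $s_2$ be attained at $(i',j')$. In view of (b) we need only
show that $i'\le-p$. Suppose $i'>-p$, and write $j'=\ell-v$. From
$s_2\le\lambda g$ we get $d(c_{i'},c_{j'})\le2g$. As
$j'-i'\ge n/2>2Cg$, \eqref{loop} yields $v+i'\le2Cg$. Hence
$p<g\le v\le n$, and $c[-v,i']$ is a geodesic through $c_{i'-1}$. But
then $s(i'-1,j')=s_2-\lambda-1$, contrary to the definition of $s_2$.
\end{proof}

Put $\delta_M=1/(4000M^3)$, and call $c[-\delta_Mn,\delta_Mn]$ the
\emph{$M$--core} of an $n$--loop $c$. If the core is not stable, a
detour supplies the small loop.

\begin{lemma}\label{unstable}
Let $M\ge20$, $K=200M^2$ and $\lambda\ge8K^2$. Let $c$ be an $n$--loop
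with $c[-2n,2n]$ geodesic, whose $M$--core has a detour of radius $r$
and length at most $Mr$. If $r$ is large enough in terms of $M$, then
there is a crossing of width at least $3r/4$.
\end{lemma}

\begin{proof}
We have $r\le\delta_Mn=n/(20MK)$. Shift the indices so that the detour
is about $c_0$; then $c$ is still an $n$--loop. Apply
Lemma~\ref{handle} to $c[-n,n]$ to obtain $\zeta,h,p,p'$. Put
$$q=\floor{r/8},\qquad g'=\floor{q/(2K)},\qquad g=\floor{n/(4K)}.$$
As $r$ is large, $q\ge r/9$, $g'\ge r/(20K)$ and $g\ge n/(5K)$. In
particular $\lambda\ge15C^2K\ge3C^2n/g$. Let $\gamma$ be $\zeta[g',h]$
followed by $c[-p,\ell-g]$, indexed so as to agree with $c$. Its first
index is at least $-2Mr\ge-g/2$. Let $a$ and $b$ be the indices on
$\gamma$ of $\zeta_q$ and $\zeta_{2q}$. We check the conditions of
Lemma~\ref{hook}.

(a) The path $c[-p,R]$ is geodesic, and pairs with $l\le0$ are
$9M$--straight by Lemma~\ref{handle}. For $0\le t\le R$ the length of
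$\gamma$ from $\zeta_u$ to $c_t$ is at most $2h+\abs{t-p'}$, so
by~\eqref{top} this pair is $18M^2r/u$--straight. The last constant is
at most $2K^2$ for $u\ge g'$, and at most $K$ for $u\ge q$.

(b) The vertices $\zeta_{g'}$ and $c_{p'}$ show that
$s_1\le\lambda g'\le\lambda q/(2K)$. A pair with $k\le a$ and
$b\le l<0$ is $9M$--straight and has $q\le l-k\le2Mr$. Its slack is at
least $\lambda q/(9M)-2Mr>\lambda q/(18M)\ge s_1$.

(c) If $k<b$, then $\gamma_k$ is within $r/4$ of $c_{p'}$. Hence
$d(\gamma_k,c_{-v})-v+p\ge p+p'-r/4\ge r$, and
$\lambda r-2Mr\ge\lambda g'\ge s_1$.
\end{proof}

If the cores are stable, we use two loops of very different sizes.
Their common segment may be tiny in comparison with either loop, so
the additive estimate of Lemma~\ref{splice} is essential.

\begin{lemma}\label{stable}
Let $K=2C^2$, $\delta=\delta_{48}$, $M_1=8+200K^2/\delta$ and
$\lambda\ge15C^2K/\delta_{M_1}$. Let $c'$ be an $m$--loop whose
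$48$--core is $(48,r_0)$--stable, and $c$ an $n$--loop whose
$M_1$--core is $(M_1,r_0)$--stable. Suppose that $c$ and $c'$ agree on
$[-p,p]$, where $p\ge40r_0$. If $m$ is large enough in terms of $p$,
and $n$ in terms of $m$, then there is a crossing of width at least
$p$.
\end{lemma}

\begin{proof}
Let $\ell'$ and $\ell$ be the periods of $c'$ and $c$, and put
$$
o=c_0,\qquad g'=\floor{\delta m/(4K)},\qquad
g=\floor{\delta_{M_1}n/(4K)},\qquad R=4Cg.
$$
We may assume that $p\le\delta m$, $g'\ge\delta m/(5K)$ and
$g\ge\delta_{M_1}n/(5K)\ge2Cm$. Then $\lambda\ge3C^2n/g$ and
$\lambda\ge3C\ell'/g'$. The core of $c$ contains $c[-R,R]$, and
Lemma~\ref{splice} applies to the two cores in either order. For large
$m$ we may take $\rho=\floor{\delta m/(100CK)}$ in
Lemma~\ref{transverse}, which gives
\begin{equation}\label{tree}
d(c'_k,c_t)\ge d(c'_k,o)+\abs t-g'/2
\quad\text{for all $k$ and all $\abs t\le R$.}
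\end{equation}

Let $\gamma$ be $c'[g'-\ell',0]$ followed by $c[0,\ell-g]$. Its first
index is at least $-Cm\ge-g/2$. Take $a=-m$ and $b=-m/2$. Call an index
$k<0$ \emph{early} if $k+\ell'\le\delta m$, \emph{late} if
$k\ge-\delta m$, and \emph{remote} otherwise. For early $k$ we have
$d(\gamma_k,o)=k+\ell'\ge g'$, and for remote $k$ we have
$d(\gamma_k,o)\ge\delta m/C\ge3g'$. Again we check the conditions of
Lemma~\ref{hook}.

(a) Pairs with $l\le0$ are $C\ell'/g'$--straight. If such a pair has an
index in $(a,b)$, then $\ell'-(l-k)\ge m/2$ and the pair is
$K$--straight. As $c[0,R]$ is geodesic, there remain the pairs with
$k<0<l\le R$. Suppose $k$ is late. If $l-k\ge2p$, the pair is
$2$--straight by Lemma~\ref{splice}. If not, then $-k\le p$ or
$l\le p$, so $\gamma[k,l]$ lies in one core and is geodesic. When $k$
is not late, \eqref{tree} gives $d(\gamma_k,\gamma_l)\ge g'/2+l$, and
the pair is $2\ell'/g'$--straight. When $a<k<b$, it gives
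$d(\gamma_k,\gamma_l)\ge m/4+l$, and the pair is $4$--straight.

(b) We have $s_1\le s(g'-\ell',0)\le\lambda g'\le\lambda m/(4K)$.
Suppose $s_1$ is attained at $(i,j)$ with $j<0$, and put $u=i+\ell'>0$.
Then $d(c'_i,c'_j)\le2g'$ and $j-i\ge m/2>2Cg'$, so $u-j\le2Cg'$
by~\eqref{loop}. Thus $c'[j,u]$ is geodesic, and
$s(i,j+1)=s_1-\lambda-1$, which is impossible.

(c) An index $k<b$ is early or remote. If it is early, put
$u=k+\ell'$. By Lemma~\ref{splice} $d(\gamma_k,c_{-v})-v+p\ge u$, and
$\lambda u+k=s(k,0)\ge s_1$ because $k\le a$. If it is remote, then
$d(\gamma_k,c_{-v})-v\ge2g'$ by~\eqref{tree}, and
$2\lambda g'+k\ge\lambda g'\ge s_1$.
\end{proof}

\begin{theorem}\label{main}
There is an absolute constant $\lambda_0$ with the following property.
Let $G$ be a finitely generated group which is not hyperbolic, with any
choice of generators. If $\lambda\ge\lambda_0$ and $\e\ge2\lambda$,
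then $Q(\lambda,\e)$ is not context--free. Indeed no language $L$ with
$Q(\lambda,2\lambda)\subset L\subset Q(\lambda,\e)$ is context--free.
\end{theorem}

\begin{proof}
Choose $\lambda_0$ large enough for Lemma~\ref{stable}, and for
Lemma~\ref{unstable} with $M=48$ and $M=M_1$. By Theorem~\ref{exchange}
it suffices to find crossings of arbitrarily large width. Use
Lemma~\ref{loops} to pick a sequence of $n$--loops with $n\to\infty$,
and translate them so that each has $c_0=1$.

Suppose that, for $M=48$ or for $M=M_1$, the $M$--cores of these loops
have detours of arbitrarily large radius $r$ and length at most $Mr$.
Then Lemma~\ref{unstable} provides the crossings.

Otherwise there is an $r_0$ such that for both values of $M$ all the
$M$--cores are $(M,r_0)$--stable. Let $p\ge40r_0$ be arbitrary. There
are finitely many words of length $2p$, so infinitely many of our loops
agree on $[-p,p]$. Choose from them a large $c'$ and then a much larger
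$c$. Lemma~\ref{stable} gives a crossing of width at least $p$.
\end{proof}

\begin{corollary}\label{equivalent}
The following are equivalent for a finitely generated group $G$.
\begin{enumerate}
\item $G$ is hyperbolic.
\item $Q(\lambda,\e)$ is regular for every choice of generators, every
rational $\lambda\ge1$ and every $\e\ge0$.
\item $Q(\lambda,\e)$ is context--free for every choice of generators,
every rational $\lambda\ge1$ and every $\e\ge0$.
\item $Q(\lambda,\e)$ is context--free for some choice of generators,
some $\lambda\ge\lambda_0$ and some $\e\ge2\lambda$.
\end{enumerate}
\end{corollary}

\begin{proof}
By~\cite{HR} (1) implies (2). Clearly (2) implies (3) and (3) implies
(4). By Theorem~\ref{main} (4) implies (1).
\end{proof}

The equivalence of (1) and (3) is Saranathan's conjecture. The
corollary also shows that if the languages in (3) are context--free for
one choice of generators, then they are for all. This answers another
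question from~\cite{Sa}.

Our $\lambda_0$ is very large, and the bound $\e\ge2\lambda$ is what
allows a quasigeodesic to linger on an edge. We do not know whether
either restriction is necessary.

\begin{question}
Must $G$ be hyperbolic if $Q(\lambda,\e)$ is context--free for some
$\lambda>1$ and some $\e\ge0$?
\end{question}

\section{Regular Quasigeodesics}

For regular languages the corresponding question has an affirmative
answer. The argument in~\cite{HNS} uses loops which are locally
$18$--straight, and locally $3$--straight loops are constructed there
too. By letting the cost of an edge vary slowly we bring the local
constant arbitrarily close to $1$.

\begin{lemma}\label{local}
Suppose $G$ is not hyperbolic. For all $\mu>1$, $\lambda\ge1$, $\e\ge0$
and $T\ge1$ there is a path whose subpaths of length at most $T$ are
$\mu$--straight, but whose label is not in $Q(\lambda,\e)$.
\end{lemma}

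\begin{proof}
Take an $n$--loop $c$ with $n$ large. Put $g=\floor{n/(4\lambda)}$,
$A=c[0,\ell-g]$ and $\eta=(\mu-1)/(2T)$. Charge
$\varphi(x)=1+\eta\, d(x,A)$ for each step which ends at the vertex
$x$, and let $\pi$ be a cheapest path from $c_0$ to $c_{\ell-g}$.

A subpath of $\pi$ of length at most $T$ and a geodesic with the same
endpoints lie in a common ball of radius $T$. On this ball
$\max\varphi\le\min\varphi+2\eta T\le\mu\min\varphi$. The subpath costs
no more than the geodesic, so it is at most $\mu$ times as long.

The cost of $\pi$ is at most that of $A$, and hence at most $Cn$. If
$t$ is the greatest distance from a vertex of $\pi$ to $A$, then
$\eta t^2/2\le Cn$. As $n$ is large, $C(2t+1)<g$. Assign to each vertex
of $\pi$ the index of a nearest vertex of $A$, beginning with $0$ and
ending with $\ell-g$. By~\eqref{loop} consecutive indices differ by
less than $g$, so one of them lies in $[n-g,n]$. Thus $\pi$ has length
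at least $n-g-t\ge n/2$. Its endpoints are $g$ apart, and
$\lambda g+\e<n/2$.
\end{proof}

The proof of the last theorem replaces a long prefix by a short one
leading to the same state, as in~\cite{HNS}.

\begin{theorem}\label{regular}
If $Q(\lambda,\e)$ is regular for some choice of generators, some
$\lambda>1$ and some $\e\ge0$, then $G$ is hyperbolic.
\end{theorem}

\begin{proof}
Let $Q=Q(\lambda,\e)$ be accepted by a deterministic automaton with $N$
states, and suppose $G$ is not hyperbolic. Choose $\mu$ with
$1<\mu<\lambda$ and an integer $T$ with
$(\lambda/\mu-1)T\ge(\lambda+1)N$. In the label of the path from
Lemma~\ref{local} take a shortest subword $w\notin Q$. Subwords of
length at most $T$ are in $Q$, so $w=uv$ with $\abs v=T$, $v\in Q$ and
$\norm v\ge T/\mu$.

Let $u'$ be a word of length less than $N$ which leads to the same
state as $u$. Then $u'v\notin Q$, while deleting the last letter of
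$u'v$ gives a word of $Q$. Hence some suffix $y$ of $u'v$ has
$\abs y>\lambda\norm y+\e$. It is not a suffix of $v$, so it consists
of $v$ preceded by fewer than $N$ letters. But then
$\lambda\norm y\ge\lambda(T/\mu-N)\ge T+N\ge\abs y$, a contradiction.
\end{proof}

The case $\e=0$ is the conjecture of Hughes, Nairne and Spriano. The
condition $\lambda>1$ cannot be relaxed, since the geodesics of
$\mathbb Z^2$ in its standard generators form a regular language.

\end{document}
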